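\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ele}{l}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\smalltitle}[1]{\par\medskip\emph{#1}\nopagebreak\par\smallskip}
\renewcommand{\arraystretch}{1.2}

\title{A short proof of the existence of maximal subgroups\\ of small index in almost simple groups}
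\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ele(S)$ be the least index of a proper subgroup of a finite non-abelian simple group $S$. Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral showed that there is a number $v_S\le\ele(S)^2$ such that each almost simple group with socle $S$ has a core-free maximal subgroup of index $\ele(S)$ or $v_S$. They also compared $\ele(S)$ with $\lvert S\rvert$, with $\lvert\Out S\rvert$, and with the number of subgroups of $\Out S$. We give short proofs of these results in which the groups of Lie type are treated together. We also show that two families of unitary groups must be added to their list of exceptions to the inequality $\lvert\Out S\rvert\le\log_2\ele(S)$.
\end{abstract}

\section{Introduction}

Throughout, groups are finite, simple groups are non-abelian, and logarithms have base~$2$.

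Estimates for the probability that random elements generate a group rest on counting its maximal subgroups of each index. Such counts lead to primitive groups and, through the O'Nan--Scott theorem, to the following question. Given a simple group $S$, which small numbers are certain to occur as indices of core-free maximal subgroups in the groups between $S$ and $\Aut(S)$?

\begin{notation}
For a simple group $S$, let $\ele(S)$ be the least index of a proper subgroup. A maximal subgroup of $S$ is called \emph{ordinary} when $\Aut(S)$ preserves its $S$-conjugacy class.
\end{notation}

Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral \cite{BEJ} gave an answer in terms of two classes of simple groups. As in their paper, $q=p^f$ with $p$ prime, and $\Orth_n^\varepsilon(q)$ stands for the simple orthogonal group.

\begin{notation}
The class $\mathfrak X$ consists of $\PSL_3(q)$ for $q>3$ and $f$ odd, $\PSL_n(q)$ for $n=5$ and $n\ge7$, and $\PSp_4(2^f)$ for $f\ge2$.
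\end{notation}

\begin{notation}
The class $\mathfrak Y$ consists of
\begin{enumerate}
\item $\mathrm M_{12}$, $\mathrm{O'N}$, ${}^2\!F_4(2)'$, $\Alt(6)$, $\PSL_2(7)$, $\PSL_2(11)$, $\PSL_3(3)$, and $\PSU_3(5)$;
\item $\PSL_4(q)$ for $q>2$, $\PSL_6(q)$, $\Orth_8^+(q)$, $\Orth_{2m}^+(3)$ for $m\ge5$, and $E_6(q)$;
\item $\PSL_3(q)$ for $f$ even, $G_2(3^f)$, and $F_4(2^f)$.
\end{enumerate}
\end{notation}

Our purpose is to give a simpler proof of their main theorem, which we state with a necessary correction to its last part (see Remark~\ref{rem-correction}).

\begin{theorema}\label{th-A}
Let $S$ be a simple group.
\begin{enumerate}
\item If $S\notin\mathfrak X\cup\mathfrak Y$, then $S$ has an ordinary maximal subgroup of index $\ele(S)$, and every $R$ with $S\le R\le\Aut(S)$ has a core-free maximal subgroup of index $\ele(S)$.
\item If $S\in\mathfrak Y$, then the maximal subgroups of $S$ of index $\ele(S)$ form at least two conjugacy classes, and there is a number $v_S\le\ele(S)^2$ such that every $R$ with $S\le R\le\Aut(S)$ has a core-free maximal subgroup of index $v_S$.
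\item If $S\in\mathfrak X$, then the maximal subgroups of $S$ of index $\ele(S)$ form at least two conjugacy classes, and there is a number $v_S\le\ele(S)^2$ such that every $R$ with $S\le R\le\Aut(S)$ has two non-conjugate core-free maximal subgroups of index $\ele(S)$ or a core-free maximal subgroup of index $v_S$.
\item The inequalities $\ele(S)^2<\lvert S\rvert$ and $\lvert\Out S\rvert\le3\log\ele(S)$ always hold.
\item The inequality $\lvert\Out S\rvert\le\log\ele(S)$ holds except possibly when $S$ is
\begin{enumerate}
\item $\Alt(6)$;
\item $\PSL_2(3^f)$, or $\PSL_n(q)$ with $n\ge3$, $p\le7$, and $\gcd(n,q-1)>1$;
\item $\PSU_3(5)$, or $\PSU_n(2^f)$ with $n\ge5$ and $n\mid 2^f+1$;
\item $\Orth_8^+(q)$ with $3\le p\le13$;
\item $\PSU_3(2^f)$ or $\PSU_4(3^f)$, with $f$ odd.
\end{enumerate}
\end{enumerate}
\end{theorema}

\begin{remark}\label{rem-correction}
The exceptions listed in \cite{BEJ} include all the groups in (a)--(d), and some further unitary groups, but not those in (e). Every simple group in (e) violates the inequality. Indeed, let $f$ be odd and bound $\ele(S)$ by the index of a parabolic subgroup. For $\PSU_3(2^f)$ we have $\lvert\Out S\rvert=6f$ and $\ele(S)\le q^3+1<2^{6f}$. For $\PSU_4(3^f)$ we have $\lvert\Out S\rvert=8f$ and $\ele(S)\le(q+1)(q^3+1)<2q^4<2^{8f}$. Thus Theorem~\ref{th-A} contains the assertion of \cite{BEJ} for every group for which that assertion is true.
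\end{remark}

The proof in \cite{BEJ} runs through the simple groups family by family. In each case it locates the subgroups of least index, usually in tables of maximal subgroups, decides whether they are ordinary, and estimates their order and the order of $\Out S$. We start from the same point, namely the classification of the simple groups and their known minimal degrees. For the groups of Lie type, three observations then replace most of the case analysis.
\begin{itemize}
\item Every maximal parabolic subgroup has order greater than $\lvert S\rvert^{1/2}$, by an argument that does not depend on the type.
\item Apart from small groups and $\Orth_{2m}^+(3)$, membership of $\mathfrak X\cup\mathfrak Y$ means that a graph automorphism moves the node of a parabolic subgroup of least index.
\item Both bounds on $\lvert\Out S\rvert$ reduce to comparing one ratio of small integers with $\log p$.
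\end{itemize}
Beyond the minimal degrees, we quote from the lists of maximal subgroups of the infinite families only the maximality of the subgroups in~(F4) below.

Several ingredients come from earlier work. For the infinite families other than $G_2(3^f)$ and $F_4(2^f)$, our subgroups of index $v_S$ are those of \cite{BEJ}. Fumagalli, Leinen and Puglisi \cite[Section~3]{FLP} use the Dynkin diagram to find $\Aut(S)$-invariant classes of subgroups, without regard to the index, and they choose the same subgroup of $G_2(3^f)$ as we do. The first inequality of part~4 is essentially the simple case of a theorem of Lev \cite{Lev}, and the second appears in Guralnick, Mar\'oti and Pyber \cite[Lemma~7.7]{GMP}. None of these results is assumed here.

The other theorem of \cite{BEJ} is proved there by examining the exceptions in part~5 one at a time. We deduce it from part~4 by a single count.

\begin{theorema}\label{th-B}
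If $S$ is a simple group, then $\Out S$ has at most $\log^3\ele(S)$ subgroups.
\end{theorema}

\section{Proofs}

We use the classification of the simple groups, the data in \cite{Atlas,Wilson} for finitely many groups, and the four known facts below. In them, $S$ is a simple group of Lie type over $\F_q$, other than the Tits group. We regard $\PSp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, and $\PSp_4(3)$ as $\PSL_2(9)$, $\PSU_3(3)$, $\PSL_2(8)$, and $\PSU_4(2)$. Dynkin diagrams carry the Bourbaki numbering.

\medskip\noindent\textbf{(F1) Parabolic subgroups} \cite[Chapter~2]{Carter}.
Let $B=UT$ be a Borel subgroup of $S$, with $U=O_p(B)$ and $T$ a complement to $U$. Let $W$ be the Weyl group of the $BN$-pair, with rank $r$, length function $\ell$, and longest element $w_0$. The overgroups of $B$ form a lattice isomorphic to that of the subsets of the $r$ nodes. They are self-normalising and pairwise non-conjugate. We write $P_i$ for the maximal one that omits node~$i$. A parabolic subgroup $P$ meets the unipotent radical of an opposite parabolic subgroup trivially, so $\lvert S:P\rvert\ge\lvert O_p(P)\rvert$.

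The numbers $q_w=\lvert BwB\rvert/\lvert B\rvert$, for $w\in W$, have sum $\lvert S:B\rvert$ and satisfy $q_w\ge2^{\ell(w)}$ and $q_wq_{w^{-1}w_0}=\lvert U\rvert$. If $d_1,\dots,d_r$ are the degrees of $W$, then by \cite[Section~3.15]{Humphreys},
\[
\sum_{w\in W}t^{\ell(w)}=\prod_{i=1}^r(1+t+\dots+t^{d_i-1}).
\]

\noindent\textbf{(F2) Automorphisms} \cite[Theorems~2.5.1 and~2.5.12]{GLS}.
The group $\Aut(S)$ is generated by inner, diagonal, and field automorphisms, which preserve the class of each $P_i$, and, for untwisted $S$, by graph automorphisms, which permute these classes as they permute the nodes. For $\PSp_4(2^f)$, $G_2(3^f)$, and $F_4(2^f)$ we have $\Aut(S)=S\langle\rho\rangle$, where $\rho$ reverses the diagram and $\rho^2$ is the field automorphism induced by $x\mapsto x^p$. The only other non-trivial orbits on nodes are the pairs $\{i,n-i\}$ for $\PSL_n(q)$, $\{1,3,4\}$ for $\Orth_8^+(q)$, $\{m-1,m\}$ for $\Orth_{2m}^+(q)$ with $m\ge5$, and $\{1,6\}$ and $\{3,5\}$ for $E_6(q)$.

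Moreover, $\Out S$ has a normal subgroup $K$ with cyclic quotient such that $K$ is metacyclic or embeds in $\Sym(4)$. (For the untwisted types $A$, $D$, $E$, take $K$ to be generated by the diagonal and graph automorphisms, and otherwise by the diagonal ones.)

\medskip\noindent\textbf{(F3) Minimal degrees} \cite{Cooperstein,Mazurov,VM,Vasilyev}, collected in \cite[Table~4]{GMPS}.
Suppose that $S$ is not isomorphic to an alternating group, to $G_2(4)$, or to a group in Table~\ref{tab-small}. Then $\ele(S)$ is the index of a maximal parabolic subgroup $P$ as in Table~\ref{tab-Lie}, except for $\PSp_{2m}(2)$, $m\ge3$, and the following four families:
\begin{equation}\label{eq-four}
\begin{array}{lll}
S&\ele(S)&\text{orbits on non-singular points}\\\hline
\PSU_{2m}(2),\ m\ge3&2^{2m-1}(2^{2m}-1)/3&\text{one}\\
\Orth_{2m}^+(2),\ m\ge5&2^{m-1}(2^m-1)&\text{one}\\
\Orth_{2m+1}(3),\ m\ge3&3^m(3^m-1)/2&\text{two, of different lengths}\\
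\Orth_{2m}^+(3),\ m\ge5&3^{m-1}(3^m-1)/2&\text{two, of equal length.}
\end{array}
\end{equation}
In these four families, $\ele(S)$ is the length of a shortest orbit on the non-singular points ($1$-spaces) of the natural module, and all automorphisms are induced by semisimilarities of that module \cite[Theorem~2.1.4 and Lemma~2.10.5]{KL}.

\begin{table}[tb]
\centering
$\begin{array}{lrrr@{\qquad}|@{\qquad}lrrr}
S&\ele(S)&v_S&\lvert\Out S\rvert&S&\ele(S)&v_S&\lvert\Out S\rvert\\\hline
\Alt(6)&6&10&4&\Orth_8^+(3)&1\,080&36\,400&24\\
\PSL_2(7)&7&8&2&G_2(3)&351&2\,808&2\\
\PSL_2(11)&11&12&2&{}^2\!F_4(2)'&1\,600&1\,755&2\\
\PSL_3(3)&13&144&2&\mathrm M_{12}&12&144&2\\
\PSU_3(5)&50&126&6&\mathrm{O'N}&122\,760&2\,624\,832&2\\
\Orth_8^+(2)&120&1\,575&6&&&&
\end{array}$
\caption{Eleven members of $\mathfrak Y$, with data from \cite{Atlas}.}\label{tab-small}
\end{table}

\begin{table}[tb]
\centering
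$\begin{array}{llll}
S&P&e&c\\\hline
\PSL_2(q)&P_1&1&\gcd(2,q-1)\\
\PSL_n(q),\ n\ge3&P_1&n-1&2\gcd(n,q-1)\\
\PSU_n(q),\ n=3\text{ or }n\ge5&P_1&2n-3&2\gcd(n,q+1)\\
\PSU_4(q)&P_2&4&2\gcd(4,q+1)\\
\PSp_{2m}(q),\ m\ge2&P_1&2m-1&\le2\\
\Orth_{2m+1}(q),\ m\ge3,\ q\text{ odd}&P_1&2m-1&2\\
\Orth_8^+(q)&P_1&6&6\gcd(2,q-1)^2\\
\Orth_8^-(q)&P_1&6&\le4\\
\Orth_{2m}^\pm(q),\ m\ge5&P_1&2m-2&\le8\\
E_6(q)&P_1&16&\le6
\end{array}$

\medskip
$\begin{array}{c|ccccccccc}
S&{}^2\!B_2&{}^2G_2&G_2&{}^3\!D_4&{}^2\!F_4&F_4&{}^2\!E_6&E_7&E_8\\\hline
e&2&3&5&9&10&15&21&27&57\\
c&1&1&\le2&3&1&\le2&\le6&\le2&1
\end{array}$
\caption{Here $\lvert O_p(P)\rvert=q^e$ and $\lvert\Out S\rvert=cf$; see \cite[Table~5]{Atlas} for $c$. For the types in the lower part, the node of $P$ will not matter.}\label{tab-Lie}
\end{table}

\medskip\noindent\textbf{(F4) Subfield and twisted subgroups.}
The subgroup $\SL_3(s)$ is maximal in $\SL_3(s^2)$ if $3\nmid s+1$, and $\SU_3(s)$ is maximal in $\SL_3(s^2)$ if $3\nmid s-1$ \cite[Table~8.3]{BHR}. If $X(q)$ is $G_2(3^f)$ or $F_4(2^f)$, then $X(q^{1/2})$, for $f$ even, and ${}^2\!X(q)$, for $f$ odd, are maximal in $X(q)$. See \cite{Kleidman} and \cite[Section~7]{Craven}; results of this kind go back to \cite{BGL}.

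\medskip
The first lemma is the usual Frattini argument. It extends \cite[Lemma~2.1]{BEJ} to subgroups that need not be maximal in $S$.

\begin{lemma}\label{lem-Frattini}
Let $S$ be simple and $S\le R\le\Aut(S)$. Let $H<S$ be a self-normalising subgroup whose $S$-class is preserved by $R$, and put $N=\Norm_R(H)$. Then $R=SN$, $N\cap S=H$, and $\lvert R:N\rvert=\lvert S:H\rvert$. If $N$ normalises no subgroup strictly between $H$ and $S$, then $N$ is a core-free maximal subgroup of $R$. In particular, this holds for every $R$ when $H$ is an ordinary maximal subgroup.
\end{lemma}

\begin{proof}
Since $S$ is transitive on the $R$-conjugates of $H$, we have $R=SN$. Also $N\cap S=\Norm_S(H)=H$, which gives the index. If $N\le V\le R$, then $V=(V\cap S)N$ and $N$ normalises $V\cap S$. Under the last hypothesis $V\cap S$ is $H$ or $S$, so $V$ is $N$ or $R$. Finally, $N$ is core-free because every non-trivial normal subgroup of $R$ contains $S$.
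\end{proof}

\begin{lemma}\label{lem-large}
With the notation of \textup{(F1)}, every maximal parabolic subgroup $P$ of $S$ satisfies $\lvert P\rvert^2>\lvert S\rvert$. Hence $\ele(S)^2<\lvert S\rvert$.
\end{lemma}

\begin{proof}
We may assume that $B\le P$. By (F1),
\[
\lvert S:B\rvert=\lvert U\rvert\sum_{w\in W}q_w^{-1}\le\lvert U\rvert\sum_{w\in W}2^{-\ell(w)}<2^r\lvert B\rvert.
\]
A chain of subgroups of length $r-1$ joins $B$ to $P$. So if $r\ge2$, then $\lvert P\rvert^2\ge4^{r-1}\lvert B\rvert^2\ge2^r\lvert B\rvert^2>\lvert S\rvert$.

If $r=1$, then $P=B$, and $S$ is $2$-transitive on the $\lvert U\rvert+1$ cosets of $B$ with two-point stabiliser $T$. A simple group is not a Frobenius group, so $T\ne1$ and $\lvert B\rvert\ge2\lvert U\rvert>\lvert S:B\rvert$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-A}]
A subgroup of index $\ele(S)$ is automatically maximal. By Lemma~\ref{lem-Frattini}, the claims about $R$ in parts 1 and~2 follow once $S$ has an ordinary maximal subgroup of the required index. Since $\ele(S)\ge5$, both bounds on $\lvert\Out S\rvert$ hold whenever $\lvert\Out S\rvert\le2$.

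\smalltitle{Alternating, sporadic, and small groups}

If $S=\Alt(n)$ with $n\ne6$, then $\ele(S)=n$, $n^2<n!/2$, and $\Aut(S)=\Sym(n)$, so a point stabiliser is ordinary and the theorem holds.

For the sporadic groups, $G_2(4)$, and the groups of Table~\ref{tab-small}, we read the following from \cite{Atlas,Wilson}. All of them satisfy $\ele(S)^2<\lvert S\rvert$. Those outside the table have $\lvert\Out S\rvert\le2$, and a single class of subgroups of index $\ele(S)$ when $\Out S\ne1$. Those in the table have at least two classes of subgroups of index $\ele(S)$ and exactly one class of maximal subgroups of index $v_S$, which is therefore ordinary. The table shows that $v_S\le\ele(S)^2$ and $\lvert\Out S\rvert\le3\log\ele(S)$, and that $\lvert\Out S\rvert>\log\ele(S)$ only for $\Alt(6)$, $\PSU_3(5)$, and $\Orth_8^+(3)$.

For all remaining groups, (F3) applies and Lemma~\ref{lem-large} gives $\ele(S)^2<\lvert S\rvert$. This settles $\PSp_{2m}(2)$, $m\ge3$, which has no outer automorphisms. From now on, therefore, either $\ele(S)=\lvert S:P\rvert$ with $P$ as in Table~\ref{tab-Lie}, or $S$ appears in~\eqref{eq-four}.

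\smalltitle{The order of the outer automorphism group}

We have
\begin{equation}\label{eq-lower}
\ele(S)\ge q^e,
\end{equation}
by (F1) when $\ele(S)=\lvert S:P\rvert$, and by the displayed values for the groups in~\eqref{eq-four}. Hence
\[
\frac{\lvert\Out S\rvert}{\log\ele(S)}\le\frac{c/e}{\log p}.
\]
Both bounds follow if $c\le e$. By Table~\ref{tab-Lie}, we can have $c>e$ only in the cases below. (For the unitary groups, note that $c\le n\le e$ unless $n\mid q+1$.)
\[
\begin{array}{lll}
S&c/e&c/e>\log p\text{ requires}\\\hline
\PSL_2(q),\ p\text{ odd}&2&p=3\\
\PSL_n(q),\ n\ge3,\ \gcd(n,q-1)>1&\le3&p\le7\\
\PSU_3(q),\ 3\mid q+1&2&p=2,\ f\text{ odd}\\
\PSU_4(q),\ 4\mid q+1&2&p=3,\ f\text{ odd}\\
\PSU_n(q),\ n\ge5,\ n\mid q+1&\le10/7&p=2\\
\Orth_8^+(q),\ p\text{ odd}&4&3\le p\le13
\end{array}
\]
As $4<3\log3$, we always have $c/e\le3\log p$, which completes part~4. The last column gives part~5.

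\smalltitle{Subgroups of least index}

Suppose that $\ele(S)=\lvert S:P\rvert$. If $\Aut(S)$ fixes the node of $P$, then $P$ is ordinary. Otherwise the images of $P$ lie in at least two classes. By (F2), the latter happens exactly for
\begin{equation}\label{eq-moved}
\PSL_n(q)\ (n\ge3),\quad\PSp_4(2^f),\quad\Orth_8^+(q),\quad G_2(3^f),\quad F_4(2^f),\quad E_6(q).
\end{equation}

If $S$ appears in \eqref{eq-four}, then $\Aut(S)$ permutes the $S$-orbits on non-singular points. In the first three rows the shortest orbit is unique, so its point stabilisers are ordinary. In $\Orth_{2m}^+(3)$, the stabiliser of a non-singular point $x$ induces at least $\Omega_{2m-1}(3)$ on $x^\perp$. It is thus irreducible on $x^\perp$ and fixes no point other than $x$. So the two orbits give two classes of subgroups of index $\ele(S)$.

Among the groups still under consideration, $\mathfrak X\cup\mathfrak Y$ consists precisely of those in \eqref{eq-moved} and the groups $\Orth_{2m}^+(3)$. This proves part~1 and the first assertions of parts 2 and~3.

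\smalltitle{The class $\mathfrak X$}

The node of $P$ lies in an orbit of length two. Let $P$ and $P'$ be the corresponding maximal overgroups of $B$, and put $H=P\cap P'$ and
\[
v_S=\lvert S:H\rvert\le\lvert S:P\rvert\,\lvert S:P'\rvert=\ele(S)^2.
\]
We apply Lemma~\ref{lem-Frattini}. If $R$ preserves the classes of $P$ and $P'$, then $\Norm_R(P)$ and $\Norm_R(P')$ are core-free maximal subgroups of index $\ele(S)$. They are not conjugate in $R$, because their intersections with $S$ are not. Otherwise $R$ interchanges the two classes and preserves the class of $H$. Then $R=S\Norm_R(H)$, so $\Norm_R(H)$ normalises neither $P$ nor $P'$. These are the only subgroups strictly between $H$ and $S$. Hence $\Norm_R(H)$ is a core-free maximal subgroup of index $v_S$, and part~3 follows.

\smalltitle{The class $\mathfrak Y$}

We choose an ordinary maximal subgroup $H$. For $\PSL_4(q)$, $\PSL_6(q)$, $\Orth_8^+(q)$, $\Orth_{2m}^+(3)$, and $E_6(q)$, we take the maximal parabolic subgroup shown below, whose node is fixed by $\Aut(S)$.

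If $S=X(q)$ is $G_2(3^f)$ or $F_4(2^f)$, put $H=\Cent_S(\rho^f)$ and $\varepsilon=(-1)^f$. Then $H$ is $X(q^{1/2})$ for $f$ even and ${}^2\!X(q)$ for $f$ odd. It is maximal by (F4), and ordinary because $\rho$ normalises it.

If $S=\PSL_3(s^2)$, choose $\varepsilon=\pm1$ with $3\nmid s+\varepsilon$. Let $H$ be the image of $\SL_3(s)$ if $\varepsilon=1$, and of $\SU_3(s)$, with identity Gram matrix, if $\varepsilon=-1$. A maximal subgroup of a perfect group contains the centre, so $H$ is maximal by (F4). It is normalised by the field automorphisms, by the inverse-transpose map, and by the matrices $\diag(a,1,1)$ with $a^{s-\varepsilon}=1$. These $a$ form a subgroup of index $s+\varepsilon$ in $\F_{s^2}^\times$, so they represent all classes modulo cubes and yield all the outer diagonal automorphisms. Thus $H$ is ordinary.

The order formulae give $v_S=\lvert S:H\rvert=ab$, with $a$ and $b$ as follows.
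\[
\begin{array}{llll}
S&H&a&b\\\hline
\PSL_3(s^2)&\text{as above}&s^4+s^2&s^4+\varepsilon s\\
\PSL_4(q)&P_2&q^2+1&q^2+q+1\\
\PSL_6(q)&P_3&q^5+q^3+q^2+1&(q^5-1)/(q-1)\\
\Orth_8^+(q)&P_2&(q^2+1)^2&(q^6-1)/(q-1)\\
\Orth_{2m}^+(3)&P_1&3^{m-1}+1&(3^m-1)/2\\
E_6(q)&P_2&(q^4+1)(q^6+q^3+1)&(q^{12}-1)/(q-1)\\
G_2(3^f)&\Cent_S(\rho^f)&q^4+q^3&q^3+\varepsilon\\
F_4(2^f)&\Cent_S(\rho^f)&q^{13}+q^{12}&(q^3+\varepsilon)(q^4+1)(q^6+\varepsilon)
\end{array}
\]
In the first three rows, $a$ and $b$ are at most $\ele(S)=1+q+\dots+q^{n-1}$. In the other five they are at most $q^e$, where $e=6$, $2m-2$, $16$, $5$, $15$ respectively, and so at most $\ele(S)$ by~\eqref{eq-lower}. Therefore $v_S\le\ele(S)^2$, which proves part~2.
\end{proof}

\begin{remark}
The change of subgroup for $F_4(2^f)$ is needed. The index given for this family in \cite{BEJ} is a polynomial of degree $36$ in $q$, whereas $\ele(S)^2$ has degree $30$. The index of $\Cent_S(\rho^f)$ has degree~$26$.
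\end{remark}

For Theorem~\ref{th-B} we count generating tuples, as in \cite{BEJ}, but we take into account that each subgroup is counted many times. The next lemma imitates the count of ordered bases of $\F_2^k$.

\begin{lemma}\label{lem-tuples}
A group that can be generated by $k$ elements, but not by fewer, has at least $\prod_{i=0}^{k-1}(2^k-2^i)$ ordered generating $k$-tuples.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ be any generating tuple. The $2^k$ products $x_1^{a_1}\dotsm x_k^{a_k}$ with $a_j\in\{0,1\}$ are distinct. Otherwise, at the last position $j$ where two equal products have different exponents, we would obtain $x_j\in\langle x_1,\dots,x_{j-1}\rangle$.

Fix $i$ with $0\le i<k$. Exactly $2^k-2^i$ of the products involve some $x_j$ with $j>i$. If $y$ is such a product, then replacing $x_j$ by $y$ and reordering gives a generating $k$-tuple that begins with $(x_1,\dots,x_i,y)$. So every initial segment of length $i$ of a generating $k$-tuple extends in at least $2^k-2^i$ ways to one of length $i+1$.
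\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-B}]
Put $\lambda=\log\ele(S)$ and $t=\lvert\Out S\rvert$. If $\lambda<3$, then $S$ embeds in $\Alt(7)$, so it is $\Alt(5)$, $\Alt(6)$, $\Alt(7)$, or $\PSL_2(7)$. Then $\Out S$ has at most $5$ subgroups, while $\lambda^3>8$.

Assume that $\lambda\ge3$. Every subgroup of $\Out S$ can be generated by three elements. For the groups in (F2) this holds because all subgroups of $K$ can be generated by two elements, and for the other simple groups $t\le4$. There are at most $t$ cyclic subgroups. By Lemma~\ref{lem-tuples}, at most $t^2/6$ subgroups need exactly two generators, and at most $t^3/168$ need three. Since $t\le3\lambda$ by Theorem~\ref{th-A}, the number of subgroups is at most
\[
3\lambda+\frac32\lambda^2+\frac9{56}\lambda^3\le\Bigl(\frac13+\frac12+\frac9{56}\Bigr)\lambda^3=\frac{167}{168}\lambda^3.\qedhere
\]
\end{proof}

\end{document}
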